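\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Gth}{G_{\mathrm{th}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{argmin}

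\title[Paris' law from a variational damage model]{Paris' law as the sharp-interface limit of a variational damage model with fatigue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Paris' law of fatigue crack growth from a gradient damage model whose dissipation is weighted by a function of the cumulated elastic energy density. The body is in antiplane shear, has a prescribed straight crack path, and is loaded cyclically below the Griffith threshold. As the internal length $\ell$ tends to zero, every evolution obtained by incremental minimisation converges to a single sharp crack. Its growth per cycle is an explicit function of the energy release rate, multiplied by $|\log\ell|$. The limit law has a fatigue threshold, and power weights produce every Paris exponent larger than $2$. The advance per cycle may be arbitrarily small compared with $\ell$.
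\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A crack in a cyclically loaded body keeps growing even when the load stays well below the value needed to propagate it in a monotone test. Engineering predictions of this growth rest on the empirical law of Paris and Erdogan~\cite{PE},
\begin{equation}\label{paris}
\frac{\dd a}{\dd N}=C\,(\Delta K)^m,
\end{equation}
where $a$ is the crack length, $N$ the number of cycles, and $\Delta K$ the range of the stress intensity factor. Griffith's theory and its variational form~\cite{FM} contain no such law: a crack that survives the first cycle survives all the others.

Gradient damage models with fatigue were introduced to fill this gap. In them the cost of damage decreases with a history variable, which cumulates the variations of the strain or of the elastic energy density. The idea was proposed in one dimension by Alessi, Vidoli, and De Lorenzis~\cite{AVD}. Alessi, Crismale, and Orlando~\cite{ACO} analysed it in antiplane shear and constructed quasistatic evolutions at fixed internal length. The main argument in favour of these models is that simulations reproduce~\eqref{paris} although no growth law is built into them; see~\cite{CAAD,MIK} and the survey~\cite{KSBK}. Analytical work has concentrated on existence and uniqueness~\cite{ACO,Betz}; see also~\cite{CLO} for cohesive fatigue. Without fatigue, the convergence of phase-field evolutions to brittle fracture was proved by Giacomini~\cite{Gia}. With fatigue, we know of no result that identifies a limit growth law.

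The closest derivations of~\eqref{paris} concern other models. Jaubert and Marigo~\cite{JM} obtained a Paris-type law for the debonding of a thin film with a Dugdale cohesive energy. Abdelmoula, Marigo, and Weller~\cite{AMW} constructed such laws for cohesive cracks by a two-scale asymptotic method. Vieira, Andrade, and Herrmann~\cite{VAH} studied a sharp crack that advances when a power of the stress, cumulated ahead of the tip, reaches a threshold, and found the quadratic power to be critical.

In this paper we prove that the model of~\cite{ACO}, in the scaling of Ambrosio and Tortorelli~\cite{AT}, converges to Paris' law, and we compute the law. Let $\alpha$ be the damage variable, with $\alpha=1$ in the sound material, and let $u$ be the displacement. The load oscillates between zero and a fixed value. The state at the $n$-th peak is given by
\[
(\alpha_n,u_n)\in\argmin_{\alpha\le\alpha_{n-1}}\int_\Omega\Big(\mu(\alpha)|\nabla u|^2+\ell|\nabla\alpha|^2+\frac2\ell f(V_{n-1})(1-\alpha)\Big)\dd x,
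\qquad V_n=V_{n-1}+\delta\,\alpha_n^2|\nabla u_n|^2 .
\]
Here $f$ is the nonincreasing fatigue weight and $\delta$ is the inverse of the energy density at which fatigue becomes effective. The calibration of~\cite{CAAD} corresponds to $\delta$ of order $\ell$, and we allow every $\delta=O(\ell)$. A lower bound on $\alpha$ confines the damage to a layer of thickness proportional to $\ell$ around a straight line. Let $G(a)$ be the peak energy release rate of the sharp crack of length $a$. Let $V_*(G)$ be the cumulation at which the toughness $\frac43\sqrt{2f(V)}$ has dropped to $G$. Our main result, Theorem~\ref{thm:main}, states that as $\ell\to0$ the damage concentrates on a single crack which obeys
\begin{equation}\label{law}
\frac{\dd a}{\dd N}=\delta\,|\log\ell|\;\frac{G(a)}{\pi\,V_*(G(a))}\,.
\end{equation}
If $f(V)$ is proportional to $V^{-s}$, this is~\eqref{paris} with $m=2+4/s$. The crack does not grow if $G$ is below the residual toughness. Formula~\eqref{law} can be inverted to calibrate $f$ from a measured growth curve. It also shows that the number of cycles to reach a given length is of order $1/(\delta|\log\ell|)$, and not $1/\delta$.

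The formula is suggested by a formal computation in the spirit of~\cite{VAH}. At distance $d$ from the tip, $|\nabla u|^2\approx G/(\pi d)$. If the tip advances by $c$ per cycle, a point that it is about to reach has cumulated
\[
V\approx\frac\delta c\int_\ell^1\frac{G}{\pi d}\dd d=\frac{\delta|\log\ell|\,G}{\pi c},
\]
and Griffith's criterion requires $V=V_*(G)$. Every dyadic scale between $\ell$ and $1$ contributes equally to this integral. The strain must therefore be identified, with the exact constant, at all these scales at once, which is more than $\Gamma$-convergence provides. We do this in Section~\ref{sec:tip} through a representation formula whose errors are summable over the scales.

Two further difficulties come from irreversibility. The first is that the crack may advance by much less than $\ell$ per cycle, while the weight keeps changing along its whole wake. We group the cycles in blocks and show that the weight can be frozen in each block. The error is a small fraction of the elastic energy released (Lemma~\ref{lem:block}), and no pointwise control of the strain in the damaged zone is needed.

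The second difficulty is that a partially damaged region could shield some of its points from fatigue and then pin the crack. We exclude this by a density estimate which is uniform in the number of cycles and independent of the history of the weight (Proposition~\ref{prop:density}). For one minimisation such estimates go back to De Giorgi, Carriero, and Leaci~\cite{DCL}, but they lose a boundary layer each time they are applied. We avoid this loss by combining a monotonicity formula of Bonnet's type~\cite{Bon} with a gradient estimate proved for all cycles simultaneously. With these tools the crack is trapped between two barriers, in Section~\ref{sec:limit}.

The result has the following limits. The crack path is prescribed and the setting is antiplane. We use the incremental problem of~\cite{ACO} without viscosity, so the states are global minimisers. As in~\cite{ACO} and in the first model of~\cite{MIK}, fatigue acts on the local part of the dissipation. The variant of~\cite{AVD,CAAD}, where it also weights $|\nabla\alpha|^2$, is not covered.

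\section{Assumptions on the model}\label{sec:ass}

\subsection*{The reference configuration}
Let $\Omega\subset(0,L)\times(0,\infty)$ be a bounded connected Lipschitz open set with $\Omega\cap\{x_2<H\}=(0,L)\times(0,H)$ for some $H>0$. It is the upper half of a cross-section symmetric about $\Sigma:=(0,L)\times\{0\}$, and the displacement is odd in $x_2$. All energies below are those of the whole cross-section. The load acts on a nonempty relatively open set $\de_D\Omega\subset\de\Omega\cap\{x_2>H\}$. We identify $\Sigma$ with $(0,L)$.

\subsection*{Fatigue and toughness}
The weight $f\colon[0,\infty)\to(0,\infty)$ is Lipschitz and nonincreasing. We assume that it is strictly decreasing on $\{f<f(0)\}$ and that $0<f_\infty:=\inf f<f(0)$. We set
\[
\kappa(V):=\tfrac43\sqrt{2f(V)},\qquad G_c:=\kappa(0),\qquad \Gth:=\tfrac43\sqrt{2f_\infty}.
\]
For $G\in(\Gth,G_c)$ there is a unique $V_*(G)>0$ with $\kappa(V_*(G))=G$. For $G\le\Gth$ we put $V_*(G):=+\infty$. The function
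\begin{equation}\label{Phi}
\Phi(G):=\frac{G}{\pi V_*(G)}
\end{equation}
is continuous on $[0,G_c)$.

\subsection*{The total energy}
Fix $M\ge\sqrt{2/f_\infty}$ and $C_0>0$. The small parameter is $\ell$, and the other parameters satisfy
\begin{equation}\label{param}
h:=M\ell,\qquad 0<\eta\le\ell^6,\qquad 0<\delta\le C_0\ell .
\end{equation}
With $\mu(\alpha):=\eta+(1-\eta)\alpha^2$ we define
\[
\E(\alpha,u):=\int_\Omega\mu(\alpha)|\nabla u|^2\dd x,\qquad
\D(\alpha;V):=\int_\Omega\Big(\ell|\nabla\alpha|^2+\frac2\ell f(V)(1-\alpha)\Big)\dd x .
\]
The crack path is prescribed by the constraint
\[
\alpha\ge\chi:=\min\{x_2/h,1\}.
\]
Thus $\alpha$ can vanish only on $\Sigma$, and $\alpha=1$ outside the \emph{layer} $\Omega_h:=(0,L)\times(0,h)$.

If $V$ is a constant and $\beta\in H^1(0,h)$ satisfies $0\le\beta\le1$ and $\beta(h)=1$, Young's inequality gives
\begin{equation}\label{profile}
\int_0^h\Big(\ell|\beta'|^2+\frac2\ell f(V)(1-\beta)\Big)\dd x_2\ge\kappa(V)\,(1-\beta(0))^{3/2}.
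\end{equation}
Equality holds for $\beta_V(x_2):=1-\big((1-x_2\sqrt{f(V)/2}/\ell)^+\big)^2$, which vanishes at $0$. By the choice of $M$ we have $\beta_V\ge\chi$. So the constraint does not alter the optimal profile, and $\kappa(V)$ is the toughness.

\subsection*{Boundary conditions and initial data}
The peak load is a constant $w>0$. For a damage state $\overline\alpha$ the admissible pairs are
\[
\A(\overline\alpha):=\{(\alpha,u)\in H^1(\Omega)^2:\ \chi\le\alpha\le\overline\alpha,\ u=w\text{ on }\de_D\Omega,\ u=0\text{ on }\Sigma\}.
\]
We fix $0<a_0<a_1<L$. The initial state describes a crack of length $a_0$ in a virgin material:
\[
\alpha_0:=\max\big\{\chi,\min\{1,(x_1-a_0)^+/\ell\}\big\},\qquad V_0:=0 .
\]

\subsection*{Sharp cracks}
For $a\in(0,L)$ let $U_a$ minimise $\int_\Omega|\nabla u|^2$ under the conditions $u=w$ on $\de_D\Omega$ and $u=0$ on $(a,L)\subset\Sigma$. In polar coordinates let $S(\rho e^{i\vartheta}):=\sqrt\rho\,\sin(\vartheta/2)$, $0\le\vartheta\le\pi$. We recall some classical facts~\cite{Gri}. The function $U_a$ is positive on $[0,a)\times\{0\}$, and
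\[
U_a((a,0)+\xi)=k(a)S(\xi)+O(|\xi|^{3/2}),\qquad G(a):=-\frac{\dd}{\dd a}\int_\Omega|\nabla U_a|^2\dd x=\frac\pi4k(a)^2 .
\]
The stress intensity factor $k(a)$ is positive, and both $k(a)$ and $U_a\in H^1(\Omega)$ depend continuously on $a$.

We assume that the load is \emph{subcritical}, that is, no crack would grow in the absence of fatigue. Precisely, there is $G_1<G_c$ such that
\begin{equation}\label{sub}
\int_\Omega|\nabla U_a|^2\dd x\le\int_\Omega|\nabla v|^2\dd x+G_1\,\big|\{x_1\in(a,L):v(x_1,0)\ne0\}\big|
\end{equation}
for every $a\in[a_0,a_1]$ and every $v\in H^1(\Omega)$ with $v=w$ on $\de_D\Omega$. In particular $G\le G_1$ on $[a_0,a_1]$. By Lemma~\ref{lem:small}, condition~\eqref{sub} holds whenever $w^2/G_c$ is below a constant depending only on the geometry. It does not involve $\Gth$.

\subsection*{Notation}
For $y\in\RR$, $B_r(y)$ is the upper half-disc with centre $(y,0)$ and radius $r$, and $\Gamma_r(y)$ is its arc. We say that $\alpha=1$ \emph{over} $I\subset\RR$ if $\alpha=1$ in $I\times(0,h)$. We put $r_*:=\frac1{10}\min\{a_0,L-a_1,H\}$ and
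\begin{equation}\label{scales}
\tau:=\delta|\log\ell|,\qquad \Lambda:=\max\{\tau,\ \ell|\log\ell|^{1/2}\}.
\end{equation}
Thus $\tau$ is the duration of a cycle in the slow time, and $\Lambda$ is an intermediate length with $\Lambda/\ell\to\infty$ and $\log\Lambda/\log\ell\to1$. We always take $\ell$ small. Constants do not depend on $\ell$, $\eta$, $\delta$, the cycle, or the choice of minimisers.

A competitor on the body doubled by reflection across $x_1=0$ or $x_1=L$ restricts to two competitors on $\Omega$. Hence the even extension of a minimiser is a minimiser on the doubled body. We use this tacitly when a half-disc or an interval crosses a lateral side.

\section{Incremental minimum problems}

\subsection*{Construction of discrete-time evolutions}
For $n\ge1$ we choose any
\begin{equation}\label{inc}
(\alpha_n,u_n)\in\argmin_{\A(\alpha_{n-1})}\big\{\E(\alpha,u)+\D(\alpha;V_{n-1})\big\},\qquad V_n:=V_{n-1}+\delta\,\alpha_n^2|\nabla u_n|^2 .
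\end{equation}
Minimisers exist by the direct method. We have $\dive(\mu(\alpha_n)\nabla u_n)=0$ and $0\le u_n\le w$. The elastic energy $\W_n:=\E(\alpha_n,u_n)$ is nonincreasing in $n$. Comparing each state with the previous one gives
\begin{equation}\label{glob}
\W_n+\D(\alpha_n;V_{n-1})\le C .
\end{equation}

\begin{remark}
Problem~\eqref{inc} is the incremental scheme of~\cite{ACO} with zero viscosity, with $\zeta=\frac\delta2\alpha^2|\nabla u|^2$ as cumulated variable, and with nodes at the turning points of the load $w,0,w,0,\dots$ Indeed, $\zeta$ vanishes at zero load, so a cycle adds twice the peak value of $\zeta$ to $V$. The step at zero load replaces $\alpha_{n-1}$ by the unique minimiser $\alpha'$ of $\D(\cdot\,;V')$ in $\{\chi\le\alpha\le\alpha_{n-1}\}$, for some $V'\le V_{n-1}$. For $\alpha$ in this set,
\[
\D(\alpha\wedge\alpha';V_{n-1})-\D(\alpha;V_{n-1})\le\D(\alpha\wedge\alpha';V')-\D(\alpha;V')=\D(\alpha';V')-\D(\alpha\vee\alpha';V'),
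\]
which is negative unless $\alpha\le\alpha'$. So that step does not affect the minimisers at the next peak.
\end{remark}

\subsection*{{\em A priori} bounds}
In this subsection $n\ge1$ is fixed, and we write $\alpha$, $u$, $\mu$ for $\alpha_n$, $u_n$, $\mu(\alpha_n)$. We introduce
\[
\gamma(x_1):=\alpha(x_1,0),\qquad u^h(x_1):=u(x_1,h),\qquad J(x_1):=\int_0^h\mu\,\de_1u\dd x_2,\qquad E(y,r):=\int_{B_r(y)}\mu|\nabla u|^2\dd x .
\]
We write $\gamma_n$ and $u_n^h$ when the cycle matters. Note that $\gamma_n$ is nonincreasing in $n$. Since $u\ge0$ and $u=0$ on $\Sigma$, the traction on $\Sigma$ is a nonnegative measure $\sigma$, defined by $\int\varphi\dd\sigma=-\int_\Omega\mu\nabla u\cdot\nabla\varphi$ for smooth $\varphi$ supported in $\{x_2<H\}$. Test functions independent of $x_2$ in the layer show that the harmonic function $u|_{\{x_2>h\}}$ satisfies
\begin{equation}\label{top}
\de_2u=\sigma-J'\qquad\text{on }\{x_2=h\}.
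\end{equation}
As $\mu\ge\alpha^2\ge(x_2/h)^2$ in the layer, Hardy's inequality gives
\begin{equation}\label{hardy}
\int_0^h|u-u^h|^2\dd x_2\le4h^2\int_0^h\mu|\de_2u|^2\dd x_2 .
\end{equation}

The first lemma says that the cost of completing the crack on an interval is controlled by the trace of the damage variable.

\begin{lemma}[Completion of the crack]\label{lem:cut}
Let $I\subset\Sigma$ be an interval, and let $v\in H^1(\Omega)$ satisfy $v=w$ on $\de_D\Omega$ and $v=0$ on $\Sigma\setminus I$. Let $\chi\le\alpha'\le\alpha$, with $\D(\alpha';V_{n-1})$ bounded by a constant. Then
\[
\E(\alpha,u)\le\E(\alpha,v)+\D(\alpha';V_{n-1})-\D(\alpha;V_{n-1})+C\int_I\alpha'(x_1,0)\dd x_1+C\ell .
\]
\end{lemma}

\begin{proof}
By truncation and~\eqref{glob} we may assume $0\le v\le w$ and $\E(\alpha,v)\le C$. Put $\beta:=\alpha'-\chi$. Let $p$ minimise the Dirichlet integral in $\Omega_h$ under the conditions $p=\beta$ on $I$ and $p=0$ on $\{x_2=h\}$, and extend it by zero. Then $0\le p\le1$, and $\int|\nabla(\beta-p)|^2\le\int|\nabla\beta|^2$ by orthogonality. By the maximum principle $p\le Ce^{-\dist(x_1,I)/h}$, and the horizontal integral of $p$ is affine in $x_2$. Hence
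\[
\frac2h\int_{\Omega_h}p=\int_\Sigma p\le\int_I\beta+C\ell .
\]
Set $\hat\beta:=(\beta-p-\ell)^+$ and $\hat\alpha:=\chi+\hat\beta\le\alpha'$. We have $\int|\nabla(\chi+\beta)|^2=\int|\nabla\chi|^2+\int|\nabla\beta|^2-\frac2h\int_\Sigma\beta$, and likewise for $\hat\beta$. Since $0\le\beta-\hat\beta\le p+\ell$, it follows that
\[
\D(\hat\alpha;V_{n-1})\le\D(\alpha';V_{n-1})+C\int_I\beta+C\ell .
\]
The function $\phi:=\min\{1,\max\{x_2/(h\sqrt\eta),(\beta-p)/\ell\}\}$ vanishes on $I$. Where $\phi<1$ we have $\hat\alpha=\chi<\sqrt\eta$, so $\mu(\hat\alpha)\le2\eta$. Since $\int|\nabla\beta|^2\le C/\ell$,
\[
\int_\Omega\mu(\hat\alpha)|\nabla\phi|^2\le C\sqrt\eta\,\ell^{-1}+C\eta\,\ell^{-3}\le C\ell^2 .
\]
Therefore $\E(\hat\alpha,\phi v)\le\E(\alpha,v)+C\ell$. We conclude by testing~\eqref{inc} with $(\hat\alpha,\phi v)$.
\end{proof}

The next lemma adapts Bonnet's monotonicity argument~\cite{Bon} to the degenerate coefficient $\mu$.

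\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\dive(\mu\nabla v)=0$ in $B_r(y)$ and put $F(\rho):=\int_{B_\rho(y)}\mu|\nabla v|^2$. For a.e.\ $\rho<r$ the following hold.
\begin{itemize}
\item[(i)] If $v$ satisfies the natural boundary condition on the diameter, then $2F(\rho)\le(\rho+Ch)F'(\rho)$.
\item[(ii)] The same inequality holds if $v=0$ on the diameter and $\alpha\ge\frac12$ on $\Gamma_\rho(y)$.
\item[(iii)] If $v=0$ on the diameter and $\alpha=1$ on the right or on the left half of $\Gamma_\rho(y)$, then $F(\rho)\le(\rho+Ch)F'(\rho)$ and $\int_{\Gamma_\rho(y)}v^2\le C(\rho+h)^2F'(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation gives $F(\rho)=\int_{\Gamma_\rho}\mu(v-c)\de_\nu v$, with $c$ arbitrary in (i) and $c=0$ otherwise. Let $s$ be the arclength. If
\begin{equation}\label{poinc}
\|v-c\|_{L^2(\Gamma_\rho)}\le\lambda\|\sqrt\mu\,\de_sv\|_{L^2(\Gamma_\rho)},
\end{equation}
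then $2F\le\lambda F'$. The part of $\Gamma_\rho$ in the layer consists of two end pieces, each of length at most $\pi h/2$. On each of them $\sqrt\mu\ge2s/(\pi h)$, with $s$ measured from the endpoint.

Replace $v$ by a constant on an end piece, keeping it continuous. By Hardy's inequality this changes $v$ in $L^2$ by at most $Ch\|\sqrt\mu\,\de_sv\|_{L^2}$. In case (i) we do so at both ends, and Wirtinger's inequality gives~\eqref{poinc} with $\lambda=\rho+Ch$. In case (iii) we do so at the possibly damaged end and obtain $\lambda=2\rho+Ch$. In case (ii) we use the variable $\int\mu^{-1}\dd s$, whose range has length at most $\pi\rho+Ch$, and obtain $\lambda=\rho+Ch$.
\end{proof}

\begin{proposition}[{\em A priori} bounds]\label{prop:bounds}
Let $\ell\le r\le r_*$ and $y\in[0,L]$. Let $I$ be an interval with $\ell\le|I|\le8r_*$, and let $\frac12I$ be its middle half. Then
\begin{gather}
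E(y,r)+\ell\int_{B_r(y)}|\nabla\alpha|^2\le Cr,\label{morrey}\\
|u(x)-u(x')|\le C\sqrt{|x-x'|+\ell}\qquad\text{if }h\le x_2,x_2'\le H/2,\label{holder}\\
\int_I\big(\gamma\,u^h+|J|\big)\dd x_1\le C\sqrt\ell\,|I|,\label{opening}\\
\sigma(\tfrac12I)\le C\Big(\int_I\gamma\dd x_1+\ell\Big)^{1/2}.\label{flux}
\end{gather}
\end{proposition}

\begin{proof}
Let $v$ minimise $\int_{B_r(y)}\mu|\nabla v|^2$ with $v=u$ on the arc and no condition on the diameter. Lemma~\ref{lem:cut} with $\alpha'=\alpha$ gives $\int_{B_r(y)}\mu|\nabla(u-v)|^2\le Cr$. By Lemma~\ref{lem:mono}(i),
\[
E(y,\rho)\le C(\rho/r)^2E(y,r)+Cr\qquad\text{for }\ell\le\rho\le r .
\]
The usual iteration and~\eqref{glob} give the bound on $E$. The bound on $\nabla\alpha$ follows by testing~\eqref{inc} with $u$ and $\min\{\alpha,\max\{\chi,(|x_1-y|-r)^+/\ell\}\}$.

In $\{x_2>h/2\}$ the equation is uniformly elliptic. By~\eqref{morrey} and the local boundedness estimate, the oscillation of $u$ in the disc with centre $x$ and radius $x_2/4$ is at most $C\sqrt{x_2}$ when $x_2\ge h$. Chaining such discs gives~\eqref{holder}.

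An integration by parts and~\eqref{hardy} give, for a.e.\ $x_1$,
\[
\gamma u^h=\int_0^h\big(\alpha\,\de_2u-(u^h-u)\de_2\alpha\big)\dd x_2\le C\sqrt\ell\,\Big(1+\int_0^h\big(\mu|\de_2u|^2+\ell|\de_2\alpha|^2\big)\dd x_2\Big).
\]
Moreover $J^2\le h\int_0^h\mu|\nabla u|^2\dd x_2$. So~\eqref{opening} follows from~\eqref{morrey}.

Finally, let $\varphi\ge0$ be a cut-off function equal to $1$ on $\frac12I$ and supported in the half-disc with diameter $I$, with $\int|\nabla\varphi|^2\le C$. Lemma~\ref{lem:cut} with $v=u+t\varphi$ gives $2t\int\varphi\dd\sigma\le Ct^2+C\int_I\gamma+C\ell$. Optimising in $t$ yields~\eqref{flux}.
\end{proof}

\subsection*{Freezing the fatigue weight}
A set of consecutive cycles $\{j+1,\dots,j'\}$ is called a \emph{block} if $(j'-j)\tau\le\Lambda$ and $\W_{j+1}-\W_{j'}\le\Lambda$. A single cycle is always a block.

\begin{lemma}\label{lem:block}
For every $T>0$, the cycles $1\le n\le T/\tau$ can be divided into at most $C(1+T)/\Lambda$ consecutive blocks. If $n$ belongs to a block starting at $j+1$, then for every $(\alpha,u)\in\A(\alpha_j)$
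\begin{equation}\label{frozen}
\E(\alpha_n,u_n)+\D(\alpha_n;V_j)\le\E(\alpha,u)+\D(\alpha;V_j)+C\Lambda|\log\ell|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Make each block as long as possible. Each block but the last satisfies $(j'-j)\tau\ge\Lambda/2$ or $\W_{j+1}-\W_{j'+1}>\Lambda$. This bounds their number.

For $n=j+1$, inequality~\eqref{frozen} holds with no error. Let $n>j+1$, so that $\Lambda=\ell|\log\ell|^{1/2}$. For $m=j+2,\dots,n$ we test the $m$-th problem with $(\alpha_{m-1},u_{m-1})$ and add the inequalities. We obtain~\eqref{frozen} with the error
\[
\frac2\ell\sum_{m=j+2}^n\int_\Omega\big(f(V_j)-f(V_{m-1})\big)(\alpha_{m-1}-\alpha_m)\le\frac{C\delta}\ell\sum_{i=j+1}^{n-1}\int_\Omega\alpha_i^2|\nabla u_i|^2(\alpha_i-\alpha_n).
\]
Since $\alpha_i^2(\alpha_i-\alpha_n)\le2(\mu(\alpha_i)-\mu(\alpha_n))$, the $i$-th integral is at most
\[
2\big(\W_i-\E(\alpha_n,u_i)\big)\le2(\W_i-\W_n)\le2\Lambda .
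\]
It remains to note that $\delta(n-j)/\ell\le|\log\ell|^{-1/2}$.
\end{proof}

\section{Localisation of damage}

In this section we prove that, at every scale much larger than $\ell$, a damaged point lies near a piece of almost complete crack. The only property of the weights that we use is $f_\infty\le f(V_n)\le f(0)$.

\begin{proposition}[Density estimate]\label{prop:density}
There are $\theta\in(0,1)$ and $R,C>0$ with the following property. For every $n$, every $y\in[0,L]$, and every $r\in[R\ell,r_*]$, either $\alpha_n=1$ over $(y-\theta r,y+\theta r)$, or there is an interval $I\subset(y-r,y+r)$ with $|I|=\theta r$ and $\int_I\gamma_n\le C\sqrt{\ell r}$.
\end{proposition}

The proof needs three lemmas. The first concerns the scale $\ell$ and treats all cycles at once.

\begin{lemma}\label{lem:micro}
There are $\rho_1,c_0>0$ with the following property. If $\alpha_0=1$ in $B_{\rho_1\ell}(y)$ and
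\begin{equation}\label{unloaded}
\int_{B_{\rho_1\ell}(y)}u_m^2\dd x\le c_0\ell^3
\end{equation}
for $m=1,\dots,n$, then $\alpha_n$ is continuous near the vertical segment over $y$ and equals $1$ on it.
\end{lemma}

\begin{proof}
Translate $y$ to $0$, divide $x$ by $\ell$, and divide $u_m$ by $\sqrt\ell$. Extend $\alpha_m$ evenly and $u_m$ oddly across $x_2=0$. The layer becomes $\Pi:=\{|x_2|<M\}$, and we write $D_r(x)$ for full discs. Fix $\rho_0\ge4M+1$ with $68\rho_0^{-2}\le f_\infty$ and put $\rho_1:=2\rho_0$.

\emph{Step 1: differential inequalities.} The function $\alpha_m$ solves the double obstacle problem $\chi\le\alpha\le\alpha_{m-1}$ for the equation
\[
-\Delta\alpha+(1-\eta)|\nabla u_m|^2\alpha=f(V_{m-1}).
\]
Since $\eta>0$, the function $q:=\max_{m\le n}|\nabla u_m|^2$ belongs to $L^p_{\rm loc}$ for some $p>1$ by Meyers' theorem~\cite{Mey}. We use the Lewy--Stampacchia inequalities~\cite{Tro} for a double obstacle problem $A\alpha=g$. They state that $A\alpha\le g_0$ if $g\le g_0$ and the lower obstacle satisfies $A\chi\le g_0$, and the reverse statement holds with the upper obstacle.

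With $A=-\Delta$ the right-hand side is at most $f(0)$, and $\chi$ is subharmonic in $\Pi$. With $A=-\Delta+q$ the right-hand side is nonnegative, and $A\alpha_0\ge0$. By induction on $m$,
\begin{equation}\label{LS}
-f(0)\le\Delta\alpha_m\le q\,\alpha_m\qquad\text{in }\Pi\cap D_{\rho_1}.
\end{equation}
As $\alpha_m=1$ outside $\Pi$, it is locally H\"older continuous in $D_{\rho_1}$. Hence $\nabla u_m$ is continuous there. We use this regularity only qualitatively.

Suppose that $q\le Q^2$ in $D_r(x)\subset D_{\rho_1}$, and let $0<\lambda\le1$ satisfy $\lambda(4r^{-2}+Q^2)\le f_\infty$. Then $b:=\lambda(1-|\cdot-x|^2/r^2)$ is a subsolution in $D_r(x)$ of all the equations above. If $\alpha_{m-1}\ge b$, then $\max\{\alpha_m,b\}$ is admissible, and strict convexity gives $\alpha_m\ge b$. By induction,
\begin{equation}\label{barrier}
\alpha_m\ge\lambda\big(1-|\cdot-x|^2/r^2\big)\quad\text{in }D_r(x),\qquad m\le n .
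\end{equation}

\emph{Step 2: $\sup_{D_{\rho_0}}|u_m|\le C\sqrt{c_0}$.} For $|x_2|\ge M/2$ this follows from uniform ellipticity. Near the axis put $\mu=\mu(\alpha_m)$. Since $\sqrt\mu$ is a convex function of $\alpha_m$ with slope in $[0,1]$, \eqref{LS} gives $\Delta\sqrt\mu\ge-f(0)$. Hence, for $0<x_2<M$,
\[
\Delta(\sqrt\mu\,u_m)=u_m\Delta\sqrt\mu\ge-f(0)u_m .
\]
The function $Z:=\sqrt\mu\,u_m/x_2$ is locally bounded and $u_m\le MZ$. Regard it as a function of $(x_1,z)\in\RR\times\RR^3$, with $x_2=|z|$. Then $Z\in H^1_{\rm loc}$ and $\Delta Z\ge-f(0)MZ/|z|$ in $\{|z|<M\}$, because the axis $z=0$ has zero capacity. The potential $1/|z|$ is in $L^{5/2}_{\rm loc}(\RR^4)$. Local boundedness holds for potentials in $L^p$ with $p>2$ \cite[Theorem~4.1]{HL}, so $\sup Z$ is controlled by the $L^2$ norm of $Z$ in $\RR^4$. That norm is at most $C\|u_m\|_{L^2(D_{\rho_1})}$.

\emph{Step 3: the gradient bound.} Let $d(x):=\rho_0-|x|$ and $N:=\sup_{D_{\rho_0}}d\sqrt q<\infty$. We claim that $N\le1$ if $c_0$ is small. Otherwise choose $x$ and $m$ with $d(x)|\nabla u_m(x)|\ge N/2$. Put
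\[
Q:=2N/d(x),\qquad r:=\min\{1,M\}/(\rho_0Q).
\]
Then $r\le\min\{1,M/2,d(x)/2,1/Q\}$ and $q\le Q^2$ in $D_r(x)$. By~\eqref{barrier} with $\lambda=\min\{1,f_\infty/5\}r^2$ we have $\alpha_m\ge r^2/C$ in $D_{r/2}(x)$. Thus~\eqref{LS} gives $|\Delta\alpha_m|\le Cr^{-2}\alpha_m$ in $D_{r/2}(x)\cap\Pi$.

If $D_{r/4}(x)\subset\Pi$, Harnack's inequality and the interior gradient estimate give $|\nabla\alpha_m|\le C\alpha_m/r$ in $D_{r/8}(x)$. Otherwise $\alpha_m\ge\chi\ge\frac12$ in $D_{r/2}(x)$, and the same bound follows from the gradient estimate up to $\de\Pi$, where $\alpha_m=1$. In both cases $|\nabla\log\mu(\alpha_m)|\le C/r$. The interior gradient estimate for $u_m$ \cite[Theorem~8.32]{GT} and Step~2 now give
\[
Q/4\le|\nabla u_m(x)|\le C\sqrt{c_0}/r\le C\sqrt{c_0}\,Q,
\]
which is false for small $c_0$.

Hence $q\le4\rho_0^{-2}$ in $D_{\rho_0/2}$. We conclude by applying~\eqref{barrier} with $\lambda=1$ and $r=\rho_0/4$ at the points $(0,x_2)$, $|x_2|\le M$.
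\end{proof}

We say that $y$ is \emph{unloaded at cycle $m$} if~\eqref{unloaded} holds. The second lemma concerns a single minimisation.

\begin{lemma}\label{lem:onestep}
There are $c_1,R_1>0$ such that, if $R_1\ell\le r\le r_*$, $\alpha_{n-1}=1$ in $B_r(y)$, and $\int_{B_r(y)}u_n^2\le c_1r^3$, then $y$ is unloaded at cycle $n$.
\end{lemma}

\begin{proof}
We omit $n$ and $y$, and put $N(r):=r^{-2}\int_{B_r}u^2$. We first find $\theta\in(0,\frac18)$, $c_1$, and $R$ such that
\begin{equation}\label{decay}
r\ge R\ell,\quad N(r)\le c_1r\qquad\Longrightarrow\qquad N(\theta r)\le\theta^{3/2}N(r).
\end{equation}
The constants $C$ in the proof of~\eqref{decay} do not depend on $\theta$.

Caccioppoli's inequality gives $E(7r/8)\le CN(r)$. Let $\varphi$ be a cut-off function equal to $0$ in $B_{3r/4}$ and to $1$ outside $B_{7r/8}$. We test~\eqref{inc} with $\varphi u$ and $\max\{\alpha,1-(|x_1-y|-r/2)^+/\ell\}$, which is admissible because $\alpha_{n-1}=1$ in $B_r$. This gives
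\[
\ell\int_{B_{r/2}}|\nabla\alpha|^2\le CN(r)+C\ell .
\]
Call $\rho\in(h,r/2)$ \emph{bad} if $\alpha<\frac12$ somewhere on $\Gamma_\rho$. For a.e.\ bad $\rho$ we have $\ell\int_{\Gamma_\rho}|\nabla\alpha|^2\ge1/C$. So, given $\theta$, we can choose $c_1$ and $R$ such that $h\le\theta r$ and the bad radii have measure at most $\theta r/2$.

Integrating the inequality of Lemma~\ref{lem:mono}(ii) over the good radii in $(2\theta r,r/2)$ gives $E(2\theta r)\le C\theta^2N(r)$. There is a good $\rho\in(\theta r,2\theta r)$ with $\rho E'(\rho)\le CE(2\theta r)$. On the corresponding arc $u^2\le C\rho E'(\rho)$, and by the maximum principle the same bound holds in $B_\rho$. Hence $N(\theta r)\le C\theta^2N(r)$, and~\eqref{decay} follows for small $\theta$.

We may assume $\theta R\ge\rho_1$. Iterating~\eqref{decay} down to a radius in $[\theta R\ell,R\ell)$ gives $\int_{B_{\rho_1\ell}}u^2\le C\ell^3\sqrt{\ell/r}$. This is at most $c_0\ell^3$ if $R_1$ is large.
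\end{proof}

Lemma~\ref{lem:onestep} gives no information near the ends of the sound region, so it cannot simply be iterated in $n$. The third lemma closes this gap.

\begin{lemma}\label{lem:all}
There are $c_2,R_2>0$ with the following property. If $R_2\ell\le r\le r_*/4$, $\alpha_0=1$ in $B_{4r}(y)$, and $\int_{B_{4r}(y)}u_m^2\le c_2r^3$ for $m=1,\dots,n$, then $\alpha_n=1$ over $I:=[y-r,y+r]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:micro} it suffices to prove, by induction on $m$, that every point of $I$ is unloaded at cycle $m$. Assume this for the cycles before $m$, so that $\alpha_{m-1}=1$ over $I$. Let $I_\rho:=[y-r+\rho,y+r-\rho]$. If $c_2$ is small and $R_2$ is large, Lemma~\ref{lem:onestep} shows that the points of $I_{r/4}$ are unloaded at cycle $m$.

Suppose that this holds for $I_\rho$, for some $\rho\le r/4$. Then $\alpha_m=1$ over $I_\rho$, by Lemma~\ref{lem:micro}. Let $y'$ be an endpoint of $I_\rho$. Caccioppoli's inequality gives $E(y',r)\le Cc_2r$ at cycle $m$. Lemma~\ref{lem:mono}(iii) applies on all arcs centred at $y'$ with radius less than $r$. Hence $E(y',s)\le Cc_2s$ and
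\begin{equation}\label{endpoint}
\int_{B_s(y')}u_m^2\le Cc_2s^3\qquad\text{for }\ell\le s\le r,
\end{equation}
with $C$ independent of $\rho$.

If $\rho\ge2R_1\ell$, we use~\eqref{endpoint} with $s=2\rho$ and apply Lemma~\ref{lem:onestep} with radius $\rho/2$ at the points of $I_{\rho/2}\setminus I_\rho$. For small $c_2$ they are unloaded at cycle $m$, and we repeat the argument with $\rho/2$. After finitely many steps $\rho<2R_1\ell$. Then~\eqref{endpoint} with $s=(2R_1+\rho_1)\ell$ shows directly that the remaining points of $I$ are unloaded, again for small $c_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $\theta'>0$ be small. If $\alpha_0\not\equiv1$ in $B_{4\theta'r}(y)$, then $\gamma_0=0$ on $(y-r,y-r/2)$, and the second alternative holds.

Suppose next that $u_m^h>\theta'\sqrt r$ at a point of $(y-r/2,y+r/2)$, for some $m\le n$. By~\eqref{holder}, $u_m^h\ge\theta'\sqrt r/2$ on an interval $I\subset(y-r,y+r)$ of length $\theta r$, provided $\theta$ is small and $R$ is large in terms of $\theta'$. By~\eqref{opening}, $\int_I\gamma_n\le\int_I\gamma_m\le C\sqrt{\ell r}$.

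In the remaining case $u_m^h\le\theta'\sqrt r$ on $(y-r/2,y+r/2)$ for all $m\le n$. By~\eqref{holder}, $u_m\le C\sqrt r$ in the half-disc with centre $(y,h)$ and radius $r/2$, where $u_m$ is harmonic. Hence $u_m\le C\theta'\sqrt r$ in $B_{4\theta'r}(y)\cap\{x_2\ge h\}$. With~\eqref{hardy} and~\eqref{morrey} we obtain
\[
\int_{B_{4\theta'r}(y)}u_m^2\le C\theta'^4r^3+C\ell^2\theta'r\le c_2(\theta'r)^3,
\]
if $\theta'$ is small and $R$ is large. Lemma~\ref{lem:all} gives the first alternative.
\end{proof}

\section{The strain near the crack tip}\label{sec:tip}

From now on we consider a sequence $\ell\to0$. The cycle $n$, the points $y_\ell$, and the radii $r$ depend on $\ell$, and subsequences are not relabelled.

\subsection*{Compactness}
Let $r\to0$ and $r/\ell\to\infty$. On the closed upper half-plane we put
\[
v_\ell(\xi):=r^{-1/2}u_n(y_\ell+r\xi_1,h+r\xi_2),\qquad \hat\gamma_\ell(\xi_1):=\gamma_n(y_\ell+r\xi_1).
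\]
By~\eqref{morrey} and~\eqref{holder}, a subsequence of $v_\ell$ converges locally uniformly to a function $v$. Either $v\equiv+\infty$, or $v\ge0$ is harmonic and continuous up to the boundary and the convergence is also weak in $H^1_{\rm loc}$. We call $v$ a \emph{blow-up at $y_\ell$ with radii $r$}. If $v$ is finite, it has the following properties.
\begin{itemize}
\item[(B1)] $\hat\gamma_\ell\to0$ in $L^1_{\rm loc}(\{v(\cdot,0)>0\})$. In particular $v(\cdot,0)=0$ on every interval on which $\hat\gamma_\ell=1$ for small $\ell$.
\item[(B2)] If $\hat\gamma_\ell\to0$ in $L^1(I)$ for an open interval $I$, then $\de_2v=0$ on $I$. Hence $v>0$ on $I$, unless $v\equiv0$.
\end{itemize}
Indeed, (B1) follows from~\eqref{opening}. Property (B2) follows from~\eqref{top}, \eqref{opening}, \eqref{flux}, and the strong maximum principle after reflection.

Without rescaling, a subsequence of $u_n$ converges in $L^2(\Omega)$ to a \emph{macroscopic limit} $u_\infty\in H^1(\Omega)$, with $u_\infty=w$ on $\de_D\Omega$. The convergence is weak in $H^1$ away from $\Sigma$, and $u_n(x_1,h+x_2)\to u_\infty(x)$ uniformly near $\Sigma$. Properties (B1) and (B2) hold for $u_\infty$ and $\gamma_n$. Since $\sigma\ge0$, we also have $\int_\Omega\nabla u_\infty\cdot\nabla\varphi\le0$ for every $\varphi\ge0$ in $H^1(\Omega)$ vanishing on $\de_D\Omega$, with equality if $\varphi$ vanishes on $\Sigma$ too.

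\subsection*{Comparison with the singular field}

\begin{definition}
At cycle $n$ the body is \emph{sound beyond $y$} if $\alpha_n=1$ over $(y,L)$. It is \emph{open up to $y$} if
\[
\int_{y-\rho}^y\gamma_n\dd x_1\le\ell^{1/4}\rho^{3/4}\qquad\text{for every }\rho\in[\Lambda,y].
\]
\end{definition}

The first property passes to earlier cycles and the second to later ones.

\begin{proposition}\label{prop:field}
Let $y_\ell\to y\in[a_0/2,a_1]$. Let $u_\infty$ be a macroscopic limit and let $v$ be a blow-up at $y_\ell$ with radii $r$.
\begin{itemize}
\item[(a)] If the body is sound beyond $y_\ell$, then $u_\infty\le U_y$ and $v\le k(y)S$.
\item[(b)] If the body is open up to $y_\ell$ and $r\ge\Lambda$, then $u_\infty\ge U_y$ and $v\ge k(y)S$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), $u_\infty=0$ on $(y,L)$ by (B1), and testing with $(u_\infty-U_y)^+$ gives $u_\infty\le U_y$. In case (b), $\de_2u_\infty=0$ on $(0,y)$ by (B2), and testing with $(U_y-u_\infty)^+$ gives $u_\infty\ge U_y$.

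Move the origin to $(y_\ell,h)$. Let $u^*$, $\sigma^*$, $J^*$ be the convolutions in $x_1$ of $u_n$, $\sigma$, $J$ with a smooth nonnegative kernel of width $\ell$. In the upper half-disc $B$ of radius $r_*$, the function $u^*$ is harmonic and smooth up to the boundary. Moreover, by~\eqref{top}, \eqref{holder}, and~\eqref{opening},
\[
\de_2u^*=\sigma^*-(J^*)'\ \text{ on the diameter},\qquad |J^*|\le C\sqrt\ell,\qquad|u^*-u_n|\le C\sqrt\ell .
\]
Consider the mixed problem in $B$ with Neumann condition on the left radius and Dirichlet condition elsewhere. Fix $\omega$ in the open upper half-plane. Green's formula at $r\omega$ reads
\begin{equation}\label{green}
u^*(r\omega)=P(r\omega)+P_0(r\omega)-\int_0^{r_*}g(\rho)\,\big(\sigma^*-(J^*)'\big)(-\rho)\dd\rho .
\end{equation}
Here $P$ and $P_0$ solve the mixed problem with zero Neumann datum. The Dirichlet datum of $P$ is $u^*$ on the arc and zero on the right radius, and that of $P_0$ is zero on the arc and $u^*$ on the right radius. The function $g(\rho)$ is the Green function with pole $r\omega$, evaluated at $(-\rho,0)$. With $z=\sqrt{r\omega}$ and $z'=i\sqrt\rho$ it is
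\[
g(\rho)=\frac1\pi\log\bigg|\frac{(z-\overline{z'})(r_*-z\overline{z'})}{(z-z')(r_*-zz')}\bigg| .
\]
Therefore $g\ge0$, $g(0)=g(r_*)=0$, and
\[
g(\rho)+\rho|g'(\rho)|\le C_\omega\min\big\{\sqrt{\rho/r},\sqrt{r/\rho}\big\}.
\]
In particular $\int|g'|\le C_\omega$. After an integration by parts, the term with $J^*$ in~\eqref{green} is $O(\sqrt\ell)=o(\sqrt r)$.

By separation of variables,
\[
\frac{P(r\omega)}{\sqrt r}\to k_\infty S(\omega),\qquad k_\infty:=\frac2{\pi\sqrt{r_*}}\int_0^\pi u_\infty\big((y,0)+r_*e^{i\vartheta}\big)\sin\frac\vartheta2\dd\vartheta .
\]
The same integral with $U_y$ in place of $u_\infty$ equals $k(y)$. So $k_\infty\le k(y)$ in case (a) and $k_\infty\ge k(y)$ in case (b).

In case (a), \eqref{opening} and~\eqref{holder} give $u^*\le C\sqrt\ell$ on the right radius, so $P_0\le C\sqrt\ell$. Since $\sigma^*\ge0$, \eqref{green} yields $v(\omega)\le k(y)S(\omega)$.

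In case (b) we have $P_0\ge0$, and it remains to show that $\int g\,\sigma^*=o(\sqrt r)$. Fix $t\in(0,1)$. By~\eqref{flux} the interval $(0,tr)$ contributes at most $C_\omega\sqrt{tr}$. For $\rho\ge tr\ge t\Lambda$, openness and~\eqref{flux} bound the mass of $\sigma^*$ in $(-2\rho,-\rho)$ by $C_t\sqrt\rho\,(\ell/\rho)^{1/8}$. Summing over the dyadic values of $\rho$ gives
\[
\int_0^{r_*}g(\rho)\,\sigma^*(-\rho)\dd\rho\le C_\omega\sqrt r\,\big(\sqrt t+C_t(\ell/r)^{1/8}\big).
\]
We let $\ell\to0$ and then $t\to0$. Both inequalities for $v$ extend to the boundary by continuity.
\end{proof}

We now transfer these bounds to the points of the layer, where fatigue matters.

\begin{corollary}\label{cor:strain}
Let $y_\ell\to y\in[a_0/2,a_1]$, and let $x=x(\ell)\in\Omega_h$ be such that $d:=x_1-y_\ell\to0$ and $d/\ell\to+\infty$.
\begin{itemize}
\item[(a)] If the body is sound beyond $y_\ell$, then $\limsup d\,|\nabla u_n(x)|^2\le G(y)/\pi$.
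\item[(b)] If the body is open up to $y_\ell$, $d\ge\Lambda$, and $\alpha_n=1$ over $(x_1-\sqrt{\ell\Lambda},x_1+\sqrt{\ell\Lambda})$, then $\liminf d\,|\nabla u_n(x)|^2\ge G(y)/\pi$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\psi\ge0$ is harmonic in $B_s(0)$ and vanishes on the diameter, Poisson's formula gives
\begin{equation}\label{harn}
\nabla\psi(\xi)=\de_2\psi(0)\,\big(e_2+O(|\xi|/s)\big)\qquad\text{in }B_{s/2}(0).
\end{equation}
In both cases this implies $|\nabla u_n(x)|=(1+o(1))\,\de_2u_n(x_1,0)$. Note that $k(y)^2/4=G(y)/\pi$ and $\de_2S(1,0)=\frac12$. We take a blow-up $v$ at $y_\ell$ with radii $d$.

(a) For small fixed $t>0$, \eqref{harn} in $B_{d/2}(x_1)$ gives $u_n(x_1,td)=(1+O(t))\,td\,\de_2u_n(x_1,0)$. Moreover $u_n(x_1,td)/\sqrt d\to v(1,t)\le k(y)S(1,t)\le k(y)t/2$. Let $t\to0$.

(b) Let $\psi$ be the harmonic function in the half-disc with centre $(x_1,h)$ and radius $d/2$ that equals $u_n$ on the arc and zero on the diameter. Then $\psi\le u_n$. Since $v\ge k(y)S$, Poisson's formula gives $\liminf\sqrt d\,\de_2\psi(x_1,h)\ge k(y)/2$. Let $t:=\ell^{3/4}\Lambda^{1/4}$, so that $\ell\ll t\ll\sqrt{\ell\Lambda}\ll d$. Applying~\eqref{harn} to $u_n$ and to $\psi$, we get
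\[
(1+o(1))\,t\,\de_2u_n(x_1,0)=u_n(x_1,h+t)\ge\psi(x_1,h+t)=(1+o(1))\,t\,\de_2\psi(x_1,h).\qedhere
\]
\end{proof}

\section{Sharp-interface limit}\label{sec:limit}

We can now state the main result. Recall that $\tau=\delta|\log\ell|$ and that $\Phi$ is defined in~\eqref{Phi}.

\begin{theorem}[Paris' law]\label{thm:main}
Under the assumptions of Section~\ref{sec:ass}, let $a\colon[0,T]\to[a_0,a_1)$ solve
\begin{equation}\label{ode}
\dot a(t)=\Phi\big(G(a(t))\big),\qquad a(0)=a_0,
\end{equation}
and assume that $G(a(t))\ne\Gth$ for every $t\in[0,T]$. Then for every $\e>0$ there is $\ell_0>0$ with the following property. For every $\ell<\ell_0$, every $\eta$ and $\delta$ as in~\eqref{param}, every solution of~\eqref{inc}, and every cycle $1\le n\le T/\tau$:
\begin{itemize}
\item[(i)] \emph{no damage ahead of the tip:} $\alpha_n=1$ in $\Omega\cap\{x_1>a(n\tau)+\e\}$;
\item[(ii)] \emph{complete fracture behind the tip:} $\int_0^{a(n\tau)-\e}\alpha_n(x_1,0)\dd x_1\le C\ell^{1/4}$;
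\item[(iii)] \emph{convergence of the displacement:} $\|u_n-U_{a(n\tau)}\|_{L^2(\Omega)}\le\e$.
\end{itemize}
\end{theorem}

\begin{remark}[Threshold and fatigue life]
The condition $G\ne\Gth$ makes the solution of~\eqref{ode} unique. If $G(a_0)<\Gth$, then $a\equiv a_0$. Otherwise $a$ is strictly increasing. In that case let $a'\in(a_0,a(T))$, and let $N_\ell(a')$ be the first cycle at which the body is not sound beyond $a'$. The theorem gives
\[
\lim_{\ell\to0}\delta|\log\ell|\,N_\ell(a')=\int_{a_0}^{a'}\frac{\pi V_*(G(a))}{G(a)}\dd a .
\]
\end{remark}

\begin{remark}[Paris exponents]
If $f(V)=f(0)V^{-s}$ on an interval of values of $V$, then
\[
\Phi(G)=\frac G\pi\Big(\frac G{G_c}\Big)^{2/s}
\]
on the corresponding interval of values of $G$. Since $G=\frac\pi4k^2$, this is~\eqref{paris} with $m=2+4/s$. Where $f(V)=4f(0)/(1+V)^2$, which is one of the weights of~\cite{CAAD}, we find $\Phi(G)=G^2/(\pi(2G_c-G))$, so that $m$ is close to $4$ for small $G/G_c$. Conversely, the growth law determines the weight through
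\[
f\Big(\frac{G}{\pi\Phi(G)}\Big)=\frac9{32}\,G^2,\qquad \Gth<G<G_c .
\]
As $\Phi(G)/G$ is strictly increasing in this range, exponents $m\le2$ cannot occur.
\end{remark}

\subsection*{Griffith's criterion at the scale $\Lambda$}
For functions on the upper half-plane, with $z$ of compact support, we write
\[
\Q(\bar v;z):=\int\big(|\nabla(\bar v+z)|^2-|\nabla\bar v|^2\big)=\int\big(|\nabla z|^2+2\nabla\bar v\cdot\nabla z\big).
\]

\begin{lemma}\label{lem:trunc}
Let $v$ be a finite blow-up at $y_\ell$ with radii $r$. Let $\bar v:=k'S(\cdot-se_1)$, with $k'>0$ and $s\in[0,2]$. Let $z$ be either $(v-\bar v)^+$ or $-(\bar v-v)^+$, and assume that $z$ has compact support. Then there are $K>0$ and functions $\hat u\in H^1(\Omega)$, equal to $u_n$ outside $B_{Kr}(y_\ell)$, such that
\[
\liminf_{\ell\to0}\frac1r\big(\E(\alpha_n,u_n)-\E(\alpha_n,\hat u)\big)\ge\Q(\bar v;z).
\]
In the first case $\hat u$ vanishes on $\Sigma$ and in $(y_\ell+sr,y_\ell+2r)\times(0,h)$. In the second case it vanishes on $\Sigma\cap\{x_1>y_\ell+sr\}$.
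\end{lemma}

\begin{proof}
Choose $K\ge6$ such that $z$ is supported in $B_{K/3}(0)$. Let $\varphi$ be a cut-off function between $B_{Kr/2}(y_\ell)$ and $B_{Kr}(y_\ell)$, with $|\nabla\varphi|\le C/r$. Put
\[
\bar u(x):=\Big(k'S\big(x_1-y_\ell-sr,\,(x_2-h)^+\big)-\sqrt\ell\Big)^+ .
\]
Its rescaling converges to $\bar v$ locally uniformly and strongly in $H^1_{\rm loc}$. In addition,
\[
\int_{\Omega_h}\varphi|\nabla\bar u|^2\le C\ell\log(r/\ell)=o(r).
\]
Let $z_\ell$ be $(u_n-\bar u)^+$ or $-(\bar u-u_n)^+$, respectively, and set $\hat u:=u_n-\varphi z_\ell$. It vanishes where stated.

We have $\int z_\ell^2|\nabla\varphi|^2=o(r)$, by uniform convergence above the layer and by~\eqref{hardy} and~\eqref{morrey} inside it. Since
\[
\nabla\hat u=(1-\varphi)\nabla u_n+\varphi\nabla(u_n-z_\ell)-z_\ell\nabla\varphi,
\]
convexity and~\eqref{morrey} give
\[
\E(\alpha_n,u_n)-\E(\alpha_n,\hat u)\ge\int_\Omega\varphi\,\mu(\alpha_n)\big(|\nabla z_\ell|^2+2\nabla\bar u\cdot\nabla z_\ell\big)-o(r).
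\]
In the layer the integrand is at least $-\varphi|\nabla\bar u|^2$. Above the layer we rescale and use weak lower semicontinuity.
\end{proof}

The next two propositions are the two halves of Griffith's criterion.

\begin{proposition}[Arrest]\label{prop:arrest}
Let $\e>0$ and $y_\ell\to y\in[a_0,a_1)$. Let $n\le T/\tau$ belong to a block starting at $j+1$. Assume that the body is sound beyond $y_\ell$ at cycle $j$, and that
\[
V_j\le\overline V\quad\text{in }\Omega_h\cap\{x_1>y_\ell+\e\Lambda/2\}
\]
for a constant $\overline V$ with $\kappa(\overline V)>G(y)$. Then, for small $\ell$, the body is sound beyond $y_\ell+\e\Lambda$ at cycle $n$.
\end{proposition}

\begin{proof}
Let $b_\ell$ be the smallest point beyond which the body is sound at cycle $n$. Assume by contradiction that $r:=b_\ell-y_\ell>\e\Lambda$ along a subsequence. For a point $y'\in(y_\ell,b_\ell)$, to be chosen, we heal the damage beyond $y'$ by setting
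\[
\hat\alpha:=\max\big\{\alpha_n,\min\{1,(x_1-y')^+/\ell\}\big\}\le\alpha_j .
\]
Let $A_\ell$ be the part of $\D(\alpha_n;V_j)$ in $\{x_1>y'+\ell\}$. Then $\D(\alpha_n;V_j)-\D(\hat\alpha;V_j)\ge A_\ell-C\ell$. Suppose that $\hat u$ is an admissible displacement vanishing in $(y',b_\ell)\times(0,h)$. Then $\E(\hat\alpha,\hat u)=\E(\alpha_n,\hat u)$, and~\eqref{frozen} gives
\begin{equation}\label{heal}
\E(\alpha_n,u_n)-\E(\alpha_n,\hat u)+A_\ell\le o(r).
\end{equation}
We shall have $b_\ell-y'\ge r/4$. Apply Proposition~\ref{prop:density} at $b_\ell$ with radius $\min\{r_*,r/8\}$. The first alternative is excluded by the definition of $b_\ell$. The second one and~\eqref{profile} give $A:=\liminf A_\ell/r>0$.

\emph{Case $r\to0$.} Take $y':=y_\ell+r/2$ and a blow-up $v$ at $y_\ell$ with radii $r$. Proposition~\ref{prop:field}(a), applied at $b_\ell$, gives $v\le k(y)S(\cdot-e_1)$. Choose $k'>k(y)$ with $G':=\frac\pi4k'^2<\kappa(\overline V)$, and let $\bar v:=k'S(\cdot-\frac12e_1)$. The ratio of two translates of $S$ along the axis tends to $1$ uniformly at infinity. So $z:=(v-\bar v)^+$ has compact support. By Lemma~\ref{lem:trunc} and~\eqref{heal},
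\[
\Q(\bar v;z)+A\le0 .
\]
Let $P:=\{\xi_1>\frac12:v(\xi_1,0)>0\}$. By (B1) and~\eqref{profile}, $A\ge\kappa(\overline V)|P|$. By Lemma~\ref{lem:cal}, $\Q(\bar v;z)\ge-G'|P|$. Hence $(1-G'/\kappa(\overline V))A\le0$, a contradiction.

\emph{Case $r\to r_\infty>0$.} Fix $y'$ with $y<y'<\min\{y+r_\infty/2,a_1\}$. For $m\le j$ the functions $u_m$ are harmonic and bounded by $w$ in a fixed neighbourhood of $\Omega_h\cap\{x_1>y'\}$, after reflection. Hence $V_j\le Cj\delta\le CT/|\log\ell|\to0$ in that set.

Let $\lambda(x_2):=H(x_2-h)^+/(H-h)$ for $x_2\le H$ and $\lambda(x_2):=x_2$ for $x_2>H$. Put
\[
\bar u(x):=\frac w{w-\sqrt\ell}\Big(U_{y'}(x_1,\lambda(x_2))-\sqrt\ell\Big)^+,\qquad\hat u:=\min\{u_n,\bar u\}.
\]
We repeat the computation of Lemma~\ref{lem:trunc}, with $\varphi=1$ and no rescaling. Together with~\eqref{heal} it gives, for $z:=(u_\infty-U_{y'})^+$,
\[
\int_\Omega\big(|\nabla(U_{y'}+z)|^2-|\nabla U_{y'}|^2\big)+r_\infty A\le0 .
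\]
Let $P:=\{x_1\in(y',L):u_\infty(x_1,0)>0\}$. By (B1) and~\eqref{profile}, $r_\infty A\ge G_c|P|$. By~\eqref{sub} the integral is at least $-G_1|P|$. Hence $(1-G_1/G_c)A\le0$, again a contradiction.
\end{proof}

\begin{proposition}[Advance]\label{prop:advance}
Let $y_\ell\to y\in[a_0/2,a_1]$, and let the body be open up to $y_\ell$ at cycle $n$. Let $\underline V$ be a constant with $\kappa(\underline V)<G(y)$. Assume that $V_{n-1}(x)\ge\underline V$ at a.e.\ $x\in\Omega_h$ such that
\begin{equation}\label{pristine}
y_\ell\le x_1\le y_\ell+2\Lambda\qquad\text{and}\qquad\alpha_n=1\text{ over }(x_1-\sqrt{\ell\Lambda},x_1+\sqrt{\ell\Lambda}).
\end{equation}
Then, for small $\ell$, the body is open up to $y_\ell+\Lambda$ at cycle $n$.
\end{proposition}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any given subsequence. Let $v$ be a blow-up at $y_\ell$ with radii $\Lambda$. By Proposition~\ref{prop:field}(b), $v\ge k(y)S$. Choose $k'<k(y)$ with $G':=\frac\pi4k'^2>\kappa(\underline V)$, and let $\bar v:=k'S(\cdot-2e_1)$. We claim that
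\begin{equation}\label{claim}
v\ge\bar v .
\end{equation}
We may assume that $v$ is finite. The function $z:=-(\bar v-v)^+$ has compact support. Let
\[
Z:=\{\xi_1\le2:v(\xi_1,0)=0\}\subset[0,2].
\]

Let $\xi_0\in(0,2)$ be a point of density one of $Z$. For small $\rho$, the set $(\xi_0-\rho,\xi_0+\rho)\setminus Z$ has measure less than $\theta\rho$. Apply Proposition~\ref{prop:density} at $y_\ell+\Lambda\xi_0$ with radius $\rho\Lambda$. If the second alternative held along a subsequence, (B2) would give $v>0$ on an interval of length $\theta\rho$ in $(\xi_0-\rho,\xi_0+\rho)$, which is impossible. So, for small $\ell$, $\alpha_n=1$ over the interval $y_\ell+\Lambda(\xi_0-\theta\rho,\xi_0+\theta\rho)$.

Hence, given $t>0$, there is a finite union $Y\subset(0,2)$ of closed intervals with two properties. First, $|Z\setminus Y|<t$. Second, $\alpha_n=1$ over $y_\ell+\Lambda Y'$ for small $\ell$, where $Y'$ is a fixed neighbourhood of $Y$. By (B1), $Y\subset Z$. We insert the optimal profile over $Y_\ell:=y_\ell+\Lambda Y$ by setting
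\[
\alpha':=\min\Big\{\alpha_n,\ \max\big\{\beta_{\underline V}(x_2),\ \dist(x_1,Y_\ell)/\ell\big\}\Big\}.
\]
Since $V_{n-1}\ge\underline V$ over $Y_\ell$,
\[
\D(\alpha';V_{n-1})-\D(\alpha_n;V_{n-1})\le\Lambda\,\kappa(\underline V)|Z|+O(\ell).
\]
Take $K$ and $\hat u$ from Lemma~\ref{lem:trunc}, and let $I:=(y_\ell-K\Lambda,y_\ell+2\Lambda)$. By (B1), $\int_I\alpha'(x_1,0)\dd x_1\le(t+o(1))\Lambda$. We apply Lemma~\ref{lem:cut} to $\hat u$ and $\alpha'$, divide by $\Lambda$, and let $\ell\to0$ and then $t\to0$. This gives
\[
\Q(\bar v;z)\le\kappa(\underline V)|Z| .
\]
On the other hand, the trace of $\bar v+z=\min\{v,\bar v\}$ is positive exactly on $(-\infty,2)\setminus Z$. By Lemma~\ref{lem:cal}, $\Q(\bar v;z)\ge G'|Z|$. So $|Z|=0$ and $\Q(\bar v;z)\le0$. The trace of $z$ vanishes on $(2,\infty)$, so $\Q(\bar v;z)=\int|\nabla z|^2$. Thus $z=0$, which is~\eqref{claim}.

We next show that there is $c>0$ such that, for small $\ell$,
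\begin{equation}\label{lowopen}
u_n^h(x_1)\ge c\sqrt{y_\ell+2\Lambda-x_1}\qquad\text{for }0\le x_1\le y_\ell+\Lambda .
\end{equation}
For $x_1\ge y_\ell-\Lambda$ this follows from~\eqref{claim}. If it failed in the remaining range, there would be $r\ge\Lambda$ with $u_n^h(y_\ell-r)/\sqrt r\to0$ along a subsequence. This contradicts Proposition~\ref{prop:field}(b): we use the bound on the blow-up if $r\to0$, and $u_\infty\ge U_y>0$ on $[0,y)$ otherwise.

By~\eqref{lowopen} and~\eqref{opening} on dyadic intervals, $\int_{y_\ell+\Lambda-\rho}^{y_\ell+\Lambda}\gamma_n\le C\sqrt{\ell\rho}$ for $\Lambda\le\rho\le y_\ell+\Lambda$. This is at most $\ell^{1/4}\rho^{3/4}$ for small $\ell$, because $\ell/\Lambda\to0$.
\end{proof}

\subsection*{Construction of the barriers}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct two barriers depending on a small parameter $\e>0$. Each is an Euler polygon for~\eqref{ode} with vanishing step and total perturbation $O(\e)$. The solution of~\eqref{ode} is unique. So, by the Ascoli--Arzel\`a theorem, both polygons are uniformly as close to $a$ as we wish, if first $\e$ and then $\ell$ are small. In particular they stay in a compact subset of $(a_0/2,a_1)$ on which $G<G_c$.

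\emph{Step 1: the upper barrier.} Let $\{j_p+1,\dots,j_{p+1}\}$, $p\ge0$, be the blocks of Lemma~\ref{lem:block}, with $j_0=0$. Define
\[
y_0:=a_0+\ell,\qquad c_p:=\Phi(G(y_p))+\e,\qquad y_{p+1}:=y_p+\e\Lambda+c_p\,\tau(j_{p+1}-j_p).
\]
There are $O(1/\Lambda)$ blocks, so the terms $\e\Lambda$ add up to $O(\e)$. We claim that, for small $\ell$, the body is sound beyond $y_p+\e\Lambda$ at all cycles of the $p$-th block, for every $p$.

Otherwise, along a sequence $\ell\to0$, let $p=p(\ell)$ be the first block where this fails. We may assume $y_p\to y$, and we put $c:=\Phi(G(y))+\e$. The body is sound beyond $y_p$ at cycle $j_p$. Let $x\in\Omega_h$ satisfy $x_1>y_p+\e\Lambda/2$. For a cycle $m$ in a block $q<p$, put $d_m:=x_1-y_q-\e\Lambda$. Then
\[
d_m\ge\frac{\e\Lambda}2+\sum_{i=q}^{p-1}c_i\,\tau(j_{i+1}-j_i).
\]
Fix $t\in(0,c)$. By Corollary~\ref{cor:strain}(a) and the continuity of $G$ and $\Phi$, there is $r_1>0$ with the following property. For small $\ell$, and for all such $x$ and $m$ with $d_m\le r_1$,
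\[
|\nabla u_m(x)|^2\le\frac{G(y)+t}{\pi d_m},\qquad d_m\ge\frac{\e\Lambda}2+(c-t)(j_p-m+1)\tau .
\]
The uniformity in $x$ and $m$ holds because the corollary applies to arbitrary sequences. If $d_m>r_1$, then $|\nabla u_m(x)|\le C(r_1)$, as $u_m$ is harmonic and bounded near $x$. Since $\delta=\tau/|\log\ell|$, summing over $m$ gives
\[
V_{j_p}(x)\le\frac{G(y)+t}{\pi(c-t)}\,\frac1{|\log\ell|}\int_0^T\frac{\dd s}{s+\e\Lambda/(2c)}+\frac{C(r_1)^2\,T}{|\log\ell|}=\frac{G(y)+t}{\pi(c-t)}+o(1).
\]
By the definition of $c$ we have $G(y)/(\pi c)<V_*(G(y))$. Taking $t$ small, we find a constant $\overline V<V_*(G(y))$ that bounds $V_{j_p}(x)$ for all these $x$ and small $\ell$. Then $\kappa(\overline V)>G(y)$, and Proposition~\ref{prop:arrest} contradicts the choice of $p$. This proves the claim, and hence (i).

\emph{Step 2: the lower barrier.} If $G(a_0)<\Gth$, then $a\equiv a_0$ and the body is open up to $a_0$ at all cycles. Otherwise $\Phi\circ G$ is bounded below by a positive constant near $[a_0,a(T)]$. For small $\e$ we define, as long as $s_p\le T$,
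\[
y_p:=a_0-\e+p\Lambda,\quad c_p:=\Phi(G(y_p))-\e,\quad s_0:=0,\quad s_{p+1}:=s_p+\frac\Lambda{c_p},\quad n_p:=\Big\lfloor\frac{s_p}\tau\Big\rfloor+1 .
\]
We claim that, for small $\ell$, the body is open up to $y_p$ at cycle $n_p$, for every $p$. This is clear as long as $y_p\le a_0$.

Suppose that, along a sequence $\ell\to0$, the claim first fails at $p+1$, where $p=p(\ell)$. We may assume $y_p\to y$, and we put $c:=\Phi(G(y))-\e$. Since $y_{p+1}>a_0$, the time $s_p$ is bounded below by a positive constant. Let $n:=n_{p+1}$, and let $x\in\Omega_h$ satisfy~\eqref{pristine} with $y_\ell=y_p$.

For $1\le m\le s_p/\tau$ let $q$ be the largest index with $n_q\le m$. Then $m<n$, $q<p$, and $s_{q+1}\ge m\tau$. At cycle $m$ the body is open up to $y_q$, and $\alpha_m=1$ over $(x_1-\sqrt{\ell\Lambda},x_1+\sqrt{\ell\Lambda})$. Put $d_m:=x_1-y_q\ge\Lambda$ and fix $t>0$. By Corollary~\ref{cor:strain}(b) and continuity, there is $t_1>0$ with the following property. For small $\ell$, and for all such $x$ and $m$ with $s_p-m\tau\le t_1$,
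\[
|\nabla u_m(x)|^2\ge\frac{G(y)-t}{\pi d_m},\qquad d_m\le3\Lambda+y_p-y_{q+1}\le3\Lambda+(c+t)(s_p-m\tau).
\]
We may take $t_1<s_p$. Summing over these $m$ and using $\tau\le\Lambda$, we obtain
\[
V_{n-1}(x)\ge\frac{G(y)-t}{\pi(c+t)}\,\frac{\log(t_1/\Lambda)-C}{|\log\ell|}=\frac{G(y)-t}{\pi(c+t)}-o(1).
\]
Now $G(y)/(\pi c)>V_*(G(y))$. Taking $t$ small, we find a constant $\underline V>V_*(G(y))$ such that $V_{n-1}(x)\ge\underline V$ for all these $x$ and small $\ell$. Then $\kappa(\underline V)<G(y)$, and Proposition~\ref{prop:advance} contradicts the choice of $p$. This proves the claim. Since openness persists at later cycles, (ii) follows.

\emph{Step 3: the displacement.} Let $n\tau\to t\in[0,T]$, and let $u_\infty$ be a macroscopic limit of $u_n$. By Steps 1 and 2 and Proposition~\ref{prop:field}, we have $U_{y'}\le u_\infty\le U_{y''}$ for some $y'$ and $y''$ arbitrarily close to $a(t)$. Hence $u_\infty=U_{a(t)}$, which proves (iii).
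\end{proof}

\appendix
\section{Auxiliary results}

\subsection*{Minimality of the singular field}
The following inequality says that $S$ minimises the thin one-phase functional studied in~\cite{CRS,DS}. The fact is known, and we include a proof with the constant that we need.

\begin{lemma}\label{lem:cal}
Let $\bar v=kS(\cdot-se_1)$ with $k>0$. Let $z\in H^1$ be continuous and compactly supported in the closed upper half-plane, with $\bar v+z\ge0$. Let $P:=\{\xi_1:(\bar v+z)(\xi_1,0)>0\}$. Then
\[
\Q(\bar v;z)\ge\frac\pi4k^2\Big(\big|(-\infty,s)\setminus P\big|-\big|P\cap(s,\infty)\big|\Big).
\]
\end{lemma}

\begin{proof}
We may assume $k=1$ and $s=0$. An integration by parts gives
\[
\Q(z):=\Q(S;z)=\int|\nabla z|^2-\int_0^\infty\frac{z(\xi_1,0)}{\sqrt{\xi_1}}\dd\xi_1 .
\]
Consider sets $K$ that are the union of a half-line $(-\infty,d_0]$ and of finitely many disjoint compact intervals $[c_i,d_i]$ to its right. Let $m(K)$ be the infimum of $\Q$ over the compactly supported $z\in H^1$ such that the trace of $S+z$ vanishes outside $K$.

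For $K=(-\infty,d]$, the function $z_d:=S(\cdot-de_1)-S$ solves the Euler equation of this convex problem. It decays like $|\xi|^{-1/2}$, and its gradient like $|\xi|^{-3/2}$, so it can be cut off at infinity with vanishing error. Evaluating the last displayed expression at $z_d$, by means of $\int_0^1\sqrt{(1-t)/t}\dd t=\pi/2$, gives $m((-\infty,d])=-\frac\pi4d$.

Taking maxima and minima of competitors shows that $m(K\cup K')+m(K\cap K')\le m(K)+m(K')$. Let $[c,d]$ be the last interval of $K$ and take $K'=(-\infty,c]$. Since a point has zero capacity, we get
\[
m(K)\ge m\big(K\setminus[c,d]\big)-\tfrac\pi4(d-c).
\]
By induction,
\[
m(K)\ge-\tfrac\pi4\Big(d_0+\sum_i(d_i-c_i)\Big)=\tfrac\pi4\big(|(-\infty,0)\setminus K|-|K\cap(0,\infty)|\big).
\]
Finally, let $\psi\ge0$ be a cut-off function equal to $1$ in a half-disc centred at the origin that contains the support of $z$. For $t>0$, the trace of $(S+z-t\psi)^+$ vanishes outside some set $K\subset P$ of the above form. The conclusion follows as $t\to0$.
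\end{proof}

\subsection*{Subcritical loads}

\begin{lemma}\label{lem:small}
Inequality~\eqref{sub} holds with $G_1=Cw^2$, where $C$ depends only on $\Omega$, $\de_D\Omega$, $a_0$, and $a_1$.
\end{lemma}

\begin{proof}
Write $v=U_a+z$, and let $m$ be the measure of $\{z\ne0\}\cap(a,L)$. On $(a,L)$ we have $0\le\de_2U_a\le Cw(x_1-a)^{-1/2}$. The following norms are taken on $(a,L)$. By the Sobolev, interpolation, trace, and H\"older inequalities,
\[
\|z\|_{L^4}^2\le C\|z\|_{L^2}\|z\|_{H^{1/2}}\le Cm^{1/4}\|z\|_{L^4}\|\nabla z\|_{L^2(\Omega)} .
\]
Therefore
\[
\int_a^L\frac{|z|}{\sqrt{x_1-a}}\dd x_1\le Cm^{1/4}\|z\|_{L^4}\le C\sqrt m\,\|\nabla z\|_{L^2(\Omega)} .
\]
It follows that
\[
\int_\Omega\big(|\nabla v|^2-|\nabla U_a|^2\big)=\int_\Omega|\nabla z|^2-2\int_a^Lz\,\de_2U_a\dd x_1\ge-Cw^2m.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMW} R.~Abdelmoula, J.-J.~Marigo, and T.~Weller, \emph{Construction and justification of Paris-like fatigue laws from Dugdale-type cohesive models}, Ann. Solid Struct. Mech., 1 (2010), pp.~139--158.

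\bibitem{ACO} R.~Alessi, V.~Crismale, and G.~Orlando, \emph{Fatigue effects in elastic materials with variational damage models: A vanishing viscosity approach}, J. Nonlinear Sci., 29 (2019), pp.~1041--1094; arXiv:1807.04675.

\bibitem{AVD} R.~Alessi, S.~Vidoli, and L.~De Lorenzis, \emph{A phenomenological approach to fatigue with a variational phase-field model: The one-dimensional case}, Eng. Fract. Mech., 190 (2018), pp.~53--73.

\bibitem{AT} L.~Ambrosio and V.~M. Tortorelli, \emph{Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence}, Comm. Pure Appl. Math., 43 (1990), pp.~999--1036.

\bibitem{Betz} L.~Betz, \emph{Existence and uniqueness of solutions to rate independent systems with history variable}, arXiv:2306.09081.

\bibitem{Bon} A.~Bonnet, \emph{On the regularity of edges in image segmentation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 13 (1996), pp.~485--528.

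\bibitem{CRS} L.~A. Caffarelli, J.-M.~Roquejoffre, and Y.~Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc., 12 (2010), pp.~1151--1179.

\bibitem{CAAD} P.~Carrara, M.~Ambati, R.~Alessi, and L.~De Lorenzis, \emph{A framework to model the fatigue behavior of brittle materials based on a variational phase-field approach}, Comput. Methods Appl. Mech. Engrg., 361 (2020), 112731; arXiv:1811.02244.

\bibitem{CLO} V.~Crismale, G.~Lazzaroni, and G.~Orlando, \emph{Cohesive fracture with irreversibility: quasistatic evolution for a model subject to fatigue}, Math. Models Methods Appl. Sci., 28 (2018), pp.~1371--1412.

\bibitem{DCL} E.~De Giorgi, M.~Carriero, and A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Rational Mech. Anal., 108 (1989), pp.~195--218.

\bibitem{DS} D.~De Silva and O.~Savin, \emph{Regularity of Lipschitz free boundaries for the thin one-phase problem}, J. Eur. Math. Soc., 17 (2015), pp.~293--326.

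\bibitem{FM} G.~A. Francfort and J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids, 46 (1998), pp.~1319--1342.

\bibitem{Gia} A.~Giacomini, \emph{Ambrosio--Tortorelli approximation of quasi-static evolution of brittle fractures}, Calc. Var. Partial Differential Equations, 22 (2005), pp.~129--172.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Gri} P.~Grisvard, \emph{Singularities in boundary value problems}, Masson, Paris, 1992.

\bibitem{HL} Q.~Han and F.~Lin, \emph{Elliptic partial differential equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., Providence, 2011.

\bibitem{JM} A.~Jaubert and J.-J.~Marigo, \emph{Justification of Paris-type fatigue laws from cohesive forces model via a variational approach}, Contin. Mech. Thermodyn., 18 (2006), pp.~23--45.

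\bibitem{KSBK} M.~Kalina, T.~Schneider, J.~Brummund, and M.~K\"astner, \emph{Overview of phase-field models for fatigue fracture in a unified framework}, arXiv:2302.01396.

\bibitem{MIK} A.~Mesgarnejad, A.~Imanian, and A.~Karma, \emph{Phase-field models for fatigue crack growth}, arXiv:1901.00757.

\bibitem{Mey} N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3), 17 (1963), pp.~189--206.

\bibitem{PE} P.~Paris and F.~Erdogan, \emph{A critical analysis of crack propagation laws}, J. Basic Eng., 85 (1963), pp.~528--533.

\bibitem{Tro} G.~M. Troianiello, \emph{Elliptic differential equations and obstacle problems}, Plenum Press, New York, 1987.

\bibitem{VAH} A.~P. Vieira, J.~S. Andrade, Jr., and H.~J. Herrmann, \emph{Subcritical crack growth: the microscopic origin of Paris's law}, Phys. Rev. Lett., 100 (2008), 195503; arXiv:0806.3658.

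\end{thebibliography}

\end{document}
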